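\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\title{A greedy proof of the generalized trifference threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(n,m)$ be the maximum size of a ternary code of length $n$ in which
every three codewords show all three symbols in at least $m$ positions. This
function is known to drop from exponential to bounded as $m/n$ passes $2/9$.
We give a short proof that uses no random choices, concentration inequalities
or entropy. The constant $2/9$ comes from an exact identity, and the only
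count of subsets we need is that an $L$-element set has $2^L$ of them. A
variant gives linear codes whose rate near the threshold has the same order as
that of random codes. We also shorten the proof of a known upper bound below
the threshold and improve its constant.
\end{abstract}

\section{Introduction}

A ternary code of length $n$ is a subset of $\{0,1,2\}^n$. Three words $x,y,z$
\textit{triffer} at position $i$ when $x_i,y_i,z_i$ are all different. The
\textit{trifference problem} asks how large a code can be if every three of its
words must triffer somewhere. The classical bounds on this maximum $T(n)$ are
$T(n)=\Omega((9/5)^{n/4})$ and $T(n)\le 2(3/2)^n$, see \cite{KM}. Both have
recently been improved \cite{BK25,HSG,YZ,BK26}, but an exponential gap remains.
This note concerns the version in which each triple must triffer many times.

\begin{mydef}
For integers $n\ge m\ge1$, a code $C\subseteq\{0,1,2\}^n$ is
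\textit{$m$-trifferent} if any three distinct words of $C$ triffer at $m$ or
more positions. We write $T(n,m)$ for the maximum size of such a code, and
$T_L(n,m)$ for the maximum over linear subspaces of $\F_3^n$.
\end{mydef}

Bishnoi, Kielak, Kov\'acs, Nagy, Somlai, Vizer and Zheng
\cite[Theorem 1.2]{BKK} proved the following phase transition. As they point
out, it is implicit in the work of Bassalygo, Burmester, Dyachkov and
Kabatianski \cite{BBDK}.

\begin{thm}\label{main}
For every $\eps>0$ there are $K,\delta>0$ such that, for all $n\ge m\ge1$:
\begin{enumerate}[label=(\roman*)]
\item if $m<(\frac29-\eps)n$, then $T(n,m)\ge(1+\delta)^n$;
\item if $m>(\frac29+\eps)n$, then $T(n,m)\le K$.
\end{enumerate}
\end{thm}

Part (ii) is a short double count, which we keep. Our simplification is in
part (i). The earlier proofs known to us all take a random code and apply a
large deviation theorem to each triple. In \cite{BKK} the words are
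independent, the Chernoff bound is used in its relative entropy form, and a
word is deleted from every bad triple. Random linear codes are used in
\cite{BBDK}, as described in \cite{DD}. Della Fiore and Dalai \cite{DD} obtain
a better rate from random linear codes over $\F_9$, the tetracode and Sanov's
theorem.

We never estimate the number of bad triples. Over a large alphabet, we greedily
pick words that \emph{pairwise} almost never agree. We then replace each letter
by the list of its colours under all $3$-colourings of the alphabet. Three
different letters receive three different colours under exactly $2/9$ of the
colourings, and part (i) follows.

The ingredients are classical. The greedy choice is Gilbert's \cite{Gil}, and
the substitution is Forney's concatenation \cite{For}, which K\"orner and
Marton \cite{KM} applied to trifference. The idea of separating tuples by a
code of large pairwise distance goes back to Alon \cite{Alon}. The closest work
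we know is that of Bshouty \cite{Bsh}. He uses Gilbert--Varshamov codes over
large alphabets to separate each tuple in almost all positions, and he also
composes hash families to reduce the alphabet. What we add is the observation
that, with all colourings as the inner code, the crudest form of Gilbert's
count already reaches the sharp threshold.

Theorem \ref{main} asks only for some $\delta>0$, and our shortest proof gives
a very small one. With linear colourings, the same construction gives $\delta$
of order $\eps^2$, which is the order obtained from random codes in \cite{BKK}.

\begin{thm}[Lower bound]\label{linear}
If $0<\eps<\frac29$ and $m\le(\frac29-\eps)n$, then
$T_L(n,m)\ge 3^{\eps^2n/81}$.
\end{thm}

We also give a short proof of the upper bound in \cite[Theorem 1.5]{BKK}, with
a smaller constant.

\begin{thm}[Upper bound]\label{packing}
For every integer $k$ with $0\le k<2m/3$,
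\[
T(n,m)\le\left(1+\frac{2m}{2m-3k}\right)\frac{2^k}{\binom nk}
\left(\frac32\right)^n .
\]
\end{thm}

Section \ref{sec:notation} describes the inner code. Theorems \ref{main} and
\ref{packing} are proved in Section \ref{sec:proofs}, and Theorem \ref{linear}
in Section \ref{sec:linear}. The three proofs are independent of each other and
rely on no cited result. Section \ref{sec:concluding} compares the construction
with random coding.

\section{Notation and preliminaries}\label{sec:notation}

We write $[q]=\{1,\dots,q\}$. Two words $u,v$ \textit{agree} at position $i$ if
$u_i=v_i$.

\begin{lem}\label{inner}
Let $q\ge3$ and $b=3^q$. There are words
$\varphi(1),\dots,\varphi(q)\in\{0,1,2\}^b$, any three of which triffer at
exactly $\frac29b$ positions.
\end{lem}

\begin{proof}
Index the positions by the maps $f\colon[q]\to\{0,1,2\}$ and put
$\varphi(a)_f=f(a)$. The number of maps that are injective on three given
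letters is $3!\cdot3^{q-3}=\frac29b$.
\end{proof}

\section{Proofs of the lower and upper bounds}\label{sec:proofs}

We begin with Theorem \ref{main}(i), which is vacuous for $\eps\ge\frac29$.

\begin{thm}\label{lower}
Let $0<\eps<\frac29$, $q=\lceil4^{1/\eps}\rceil$ and $b=3^q$. If
$n\ge 3b/\eps$ and $m\le(\frac29-\eps)n$, then $T(n,m)\ge2^{n/b}$.
\end{thm}

\begin{proof}
Let $L=\lceil n/b\rceil$, and call two words of $[q]^L$ \textit{close} if they
agree in at least $\eps L$ positions. A word close to $w$ is determined by the
set of positions where it agrees with $w$ and by its letters elsewhere. So at
most
\[
2^L\,q^{(1-\eps)L}\le q^L/2^L
\]
words are close to $w$, including $w$ itself. By repeatedly picking a word and
discarding all words close to it, we obtain $2^L$ words, no two of them close.
Any three of them have three different letters in more than $(1-3\eps)L$
positions.

Now replace every letter $a$ by the block $\varphi(a)$ of Lemma \ref{inner},
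and cut the resulting words down to length $n$. The cut removes fewer than
$b\le\eps n/3$ positions, so any three of the words triffer in at least
\[
\tfrac29b\,(1-3\eps)L-\tfrac13\eps n
\ \ge\ \tfrac29(1-3\eps)n-\tfrac13\eps n
\ =\ \left(\tfrac29-\eps\right)n\ \ge\ m
\]
positions. In particular the words are distinct, since $m\ge1$ and $2^L\ge3$.
\end{proof}

For $n<3b/\eps$ we have the trivial bound $T(n,m)\ge2>2^{\eps n/(3b)}$. Hence
Theorem \ref{main}(i) holds for every $n$ with $1+\delta=2^{\eps/(3b)}$.

Part (ii) is the Plotkin-type count of \cite{BBDK,BKK}, which we give with an
explicit constant.

\begin{thm}\label{plotkin}
If $\eps>0$ and $m\ge(\frac29+\eps)n$, then $T(n,m)<3+\frac{2}{3\eps}$.
\end{thm}

\begin{proof}
Take an $m$-trifferent code with $N\ge3$ words. If the three symbols occur
$N_0,N_1,N_2$ times at some position, then $N_0N_1N_2\le(N/3)^3$ triples
triffer there. Thus $m\binom N3\le n(N/3)^3$. Since $(N-1)(N-2)>N(N-3)$, this
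gives $(\frac29+\eps)(N-3)<\frac29N$, that is, $\eps(N-3)<\frac23$.
\end{proof}

\noindent Both parts of Theorem \ref{main} are now proved.

\medskip
We turn to Theorem \ref{packing}. As in \cite{BK25,BKK}, we average over
Hamming spheres. Inside a sphere, we charge each triffering position to the one
word that agrees with the centre there. This replaces the use of Jensen's
inequality and the smoothing argument in \cite{BKK}.

\begin{proof}[Proof of Theorem \ref{packing}]
Let $C$ be $m$-trifferent. Fix $v\in\{0,1,2\}^n$, and consider the $N=N(v)$
codewords that agree with $v$ in exactly $k$ positions. When three of them
triffer at a position, exactly one of the three agrees with $v$ there. This
word can be chosen in $N$ ways, and then the position in $k$ ways. The other
two words carry the two remaining symbols, so there are at most $(N-1)^2/4$
choices for that pair. Hence
\[
m\binom N3\le\frac{Nk(N-1)^2}{4}.
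\]
For $N\ge2$ this rearranges to $(2m-3k)(N-1)\le2m$, which also holds for
$N\le1$. Summing over all $v$ gives
\[
|C|\binom nk2^{n-k}=\sum_vN(v)\le3^n\left(1+\frac{2m}{2m-3k}\right).\qedhere
\]
\end{proof}

\begin{rem}
For $k=\lceil2m/3\rceil-1$, the first factor in Theorem \ref{packing} is
$2m+1$, $m+1$ or $\frac23m+1$, according as $m\equiv2$, $1$ or $0\pmod3$. The
corresponding factors in \cite[Theorem 1.5]{BKK} are $6m$, $3m$ and $2m$. The
case $m=1$ is the classical bound $2(3/2)^n$. The case $m=2$ is
$T(n,2)\le\frac{10}{n}(3/2)^n$, which has a separate proof in
\cite[Theorem 3.5]{BKK}.
\end{rem}

\section{The linear case}\label{sec:linear}

We repeat the proof of Theorem \ref{lower} with a vector space as the alphabet.
The greedy step becomes Varshamov's \cite{Var}, and the inner code becomes the
ternary Hadamard code. To keep the alphabet small we use
$\binom L\ell\le(eL/\ell)^\ell$ in place of $2^L$.

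\begin{proof}[Proof of Theorem \ref{linear}]
Let $s$ be the power of $3$ with $1/\eps\le s<3/\eps$, so that $s\ge9$. It
suffices to show $T_L(n,m)\ge3^{n/(9s^2)}$. If $n\le9s^2$, the three constant
words do this. Assume $n>9s^2$ and put
\[
q=9s,\qquad L=\left\lfloor\frac{n}{9s}\right\rfloor,\qquad
\ell=\left\lceil\frac{n}{9s^2}\right\rceil .
\]
Then $\ell\le L\le s\ell$.

Let $A$ be an $\F_3$-vector space with $q$ elements. Let $Z\subseteq A^L$ be
the set of words with at least $\ell$ zero letters. We have $0\in Z=-Z$ and
\[
|Z|\le\binom L\ell q^{L-\ell}\le(3s)^\ell q^{L-\ell}=q^L/3^\ell .
\]
Take a maximal subspace $W\subseteq A^L$ with $W\cap Z=\{0\}$. If some $u$ lay
outside $W+Z$, both cosets $\pm u+W$ would miss $Z$, and we could adjoin $u$ to
$W$. Thus $W+Z=A^L$, and so $|W|\ge3^\ell$. Distinct words of $W$ agree in at
most $\ell-1$ positions.

Replace each letter $a$ by the list of its values $f(a)$ under all $q$ linear
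forms $f\colon A\to\F_3$, and pad with zeros to length $n$. This maps $W$
linearly and injectively into $\F_3^n$. The lists of three different letters
$a,a',a''$ triffer at $f$ exactly when
\[
\bigl(f(a'-a),\,f(a''-a)\bigr)=\pm(1,-1).
\]
If $a'-a$ and $a''-a$ are linearly independent, this holds for $2q/9=2s$ forms.
Otherwise $a''-a=-(a'-a)$, and it holds for $2q/3>2s$ forms. Any three distinct
codewords therefore triffer in at least
\[
2s\bigl(L-3(\ell-1)\bigr)>\frac{2n}{9}-2s-\frac{2n}{3s}
>\left(\frac29-\frac1s\right)n\ge m
\]
positions. The second inequality uses $2s<2n/(9s)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Why no concentration inequality is needed}

With uniformly random ternary words, one has to show that a binomial variable
of mean $\frac29n$ is exponentially unlikely to fall below $(\frac29-\eps)n$,
however small $\eps$ is. Counting subsets by $2^n$ is useless there, since
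$2^n(7/9)^{n-m}>1$. In Theorem \ref{lower} the two tasks are separated. Lemma
\ref{inner} supplies the constant $2/9$ with no error. The outer code supplies
the exponential size, and for it the factor $2^L$ is harmless because $q$ may
be as large as we like.

\subsection{The rate below the threshold}

The construction does not give the best known exponent. As $\eps\to0$, the
bound of \cite[Theorem 1.8]{BKK} has base $\exp((\frac{81}{56}+o(1))\eps^2)$,
and \cite{DD} improves on that bound. Theorem \ref{linear} has the same power
of $\eps$ but a smaller constant. We have not reproved these sharper estimates,
nor the refined upper bound of \cite[Theorem 1.7]{BKK}. None of them is needed
for Theorem \ref{main}.

\end{document}
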